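\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\myA}{\mathrm{A}}
\newcommand{\myO}{\mathrm{O}}
\newcommand{\myS}{\mathrm{S}}
\newcommand{\myT}{\mathrm{T}}
\newcommand{\myV}{\mathrm{V}}
\newcommand{\done}{\hfill $\Box$}

\begin{document}

\begin{center}
{\LARGE \bf The Order of Elicitability of Point Forecasts}

\bigskip
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Conditional value-at-risk is not elicitable, but it can be scored
jointly with a quantile.  The order of a functional is the least
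dimension of an elicitable report from which it can be computed.  We
find the order for two large classes of functionals.  The competing
reports may be identifiable or merely piecewise continuous, and their
scoring functions need not be smooth.

An L-functional integrates the quantile function against a signed or
vector-valued measure.  For distributions with unique quantiles, its
order is the number of knots of this measure plus the rank of its
density.  In particular, the trimmed mean has order three, and a vector
of L-functionals is elicitable if and only if its level sets are convex.

The order of a polynomial in expectations is its number of essential
variables.  It follows that kurtosis cannot be computed from three
continuous elicitable functionals, as conjectured by Lambert, Pennock
and Shoham.  It also follows that the mean absolute deviation, CoVaR and
the marginal expected shortfall have infinite order, although two
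estimating equations identify each of them.
\end{abstract}

\section{Introduction}  \label{sec:introduction}

A comparison of point forecasts is informative when the scoring function
rewards the quantity that the forecasters were asked for.  For some
quantities no scoring function does so.  The best known instance is due
to Gneiting (2011, Theorem 11; Theorem 3.5 in the arXiv version), who
proved that conditional value-at-risk (CVaR) is not elicitable, because
it violates Osband's (1985) necessary condition of convex level sets.
He also asked to what extent that condition is sufficient.

\subsection{Using auxiliary forecasts to evaluate point forecasts}

The usual remedy is to request more numbers.  The variance can be
computed from two moments, which are elicitable, and CVaR is elicitable
together with a quantile (Fissler and Ziegel 2016).  The least number
that suffices is the {\em elicitation complexity}, or {\em order}, of
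the functional (Lambert, Pennock and Shoham 2008; Frongillo and Kash
2021).  An upper bound on the order requires one good scoring function.
A lower bound has to exclude every auxiliary quantity that a forecaster
might be asked to supply.

\subsection{Illustration}

Let $q_u(F)$ be the lower $u$-quantile of the predictive distribution
$F$, and consider
\[
\frac{1}{1-\alpha} \int_\alpha^1 q_u(F) \, \dd u, \qquad
\frac{1}{\beta-\alpha} \int_\alpha^\beta q_u(F) \, \dd u, \qquad
\E_F |Y - \E_F Y|,
\]
where $0 < \alpha < \beta < 1$.  These are CVaR, the trimmed mean or
range value-at-risk (RVaR), and the mean absolute deviation.  We show
that their orders are two, three and infinity.

The last value cannot be read off from level sets.  The pair made up of
the mean and the mean absolute deviation is continuous and has convex
level sets.  Nevertheless, no finite list of further forecasts turns it
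into a continuous elicitable functional.

\subsection{Discussion of earlier work}

For real-valued functionals that are continuous and nowhere locally
constant, convex level sets essentially characterize elicitability
(Lambert et al.~2008; Steinwart et al.~2014).  Ziegel (2016), Kou and
Peng (2016) and Wang and Ziegel (2015) determined the elicitable
spectral and distortion risk measures.  Wang and Wei (2020)
characterized convex level sets for signed Choquet integrals in
dimension one, and in dimension two when one component is a quantile.

Fissler and Ziegel (2016) showed that a positive mixture of $s$ CVaR
functionals has order at most $s+1$.  Frongillo and Kash (2021) obtained
the matching lower bound among identifiable reports.  Their theorem
concerns Bayes risks, which are concave in $F$, and so it does not cover
signed mixtures.  RVaR has order at most three (Fissler and Ziegel
2021), and we know of no earlier matching lower bound.

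Recently, Jia (2026) proved that the $n$th central and standardized
moments have order $n$ among reports that are identifiable, or
continuously differentiable with a continuously differentiable score, or
definable in an o-minimal structure.  That paper leaves open the
kurtosis problem in its original form (Lambert et al.~2008), where the
reports are continuous.  Lower bounds under regularity conditions are
also among the open problems of Frongillo, Kash and Becker (2016).

\subsection{Plan of the paper}

Section \ref{sec:theory} defines the order and provides two general
tools for bounding it from below.  Section \ref{sec:examples} contains
the main results.  Theorem \ref{th:L} replaces the non-elicitability of
CVaR by a formula for the order of every L-functional, and Theorem
\ref{th:converse} is a converse to Osband's theorem for vectors of
L-functionals.  Theorem \ref{th:polynomial} gives the order of every
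polynomial in expectations.  Section \ref{sec:multivariate} treats
multivariate predictands, and Section \ref{sec:discussion} records what
remains open.  The proofs are in two appendices.

\section{A decision-theoretic approach to the order of a functional}
\label{sec:theory}

\subsection{Decision-theoretic setting}

Let $\cF$ be a convex class of probability measures on an observation
domain $\myO$, and let $\myT : \cF \to \R^d$ be the target functional.
A {\em report}\/ of dimension $k$ is a single-valued functional $\Gamma
: \cF \to \myA$, where $\myA \subseteq \R^k$.  It {\em determines}\/
$\myT$ if $\myT = \psi \circ \Gamma$ for some function $\psi$, on which
we put no conditions.

A scoring function $\myS : \myA \times \myO \to \R$ is assumed to have a
finite expectation $\bar{\myS}(x,F) = \E_F \, \myS(x,Y)$ for all $x \in
\myA$ and $F \in \cF$.  It is {\em strictly consistent}\/ for $\Gamma$
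if $\Gamma(F)$ is the unique minimizer of $\bar{\myS}(\cdot,F)$ for
every $F \in \cF$, and then $\Gamma$ is {\em elicitable}.  A {\em
mixture family}\/ of dimension $n$ is an affine map $\theta \mapsto
F_\theta$ from a nonempty, open and convex set $U \subseteq \R^n$ into
$\cF$.  Given such a family, we write $\Gamma(\theta)$ for
$\Gamma(F_\theta)$.

\subsection{Regularity and order}

The digits of a single real number can encode a whole distribution, so
the dimension of an unrestricted report is meaningless (Frongillo and
Kash 2021).  We admit a report if it meets either of two conditions.

\begin{definition}  \label{def:order}
{\em A report $\Gamma$ of dimension $k$ is} regular {\em if at least one
of the following is true.}
\begin{enumerate}
\item[\rm (R1)]
Piecewise continuity.  {\em For every mixture family, $U$ is a countable
union of compact sets, on each of which $\theta \mapsto \Gamma(\theta)$
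is continuous.}
\item[\rm (R2)]
Identifiability.  {\em There is an integrable function $\myV : \myA
\times \myO \to \R^k$ such that, for $x \in \Gamma(\cF)$ and $F \in
\cF$, we have $\E_F \, \myV(x,Y) = 0$ exactly when $\Gamma(F) = x$.}
\end{enumerate}
{\em The} order {\em of\/ $\myT$ relative to $\cF$ is the least
dimension of a regular, elicitable report that determines $\myT$.  It is
infinite if there is no such report.}
\end{definition}

Condition (R1) holds for reports that are continuous on mixture
families.  By cell decomposition, it also holds for reports that are
definable on them in an o-minimal structure.  Moreover, it follows from
conditions on the scoring function alone, which are weaker than
Gneiting's (2011) assumptions (S0) and (S1).

\begin{theorem}  \label{th:lsc}
Suppose that\/ $\myA$ is a countable union of compact sets.  If\/
$\Gamma$ has a strictly consistent scoring function that is nonnegative
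and lower semicontinuous in the forecast, then\/ $\Gamma$ satisfies\/
{\rm (R1)}.
\end{theorem}

\subsection{The size of the level sets}

Osband's theorem says that the level sets of an elicitable report are
convex.  Our first tool adds that they are large when the dimension of
the report is small.

\begin{theorem}  \label{th:segments}
Let\/ $\Gamma$ be a report of dimension\/ $k$.  Suppose that it is
regular and elicitable, or that it is continuous on mixture families and
has convex level sets.  Consider a mixture family of dimension\/ $n >
k$.
\begin{enumerate}
\item[\rm (a)]
Every closed cube in\/ $U$ with side length\/ $\ell$ contains a segment
of length at least\/ $\ell$ on which\/ $\Gamma$ is constant.
\item[\rm (b)]
There is a nonempty open subset of\/ $U$ in which every point lies on a
nondegenerate segment on which\/ $\Gamma$ is constant.
\end{enumerate}
\end{theorem}

\subsection{Polynomial rigidity}

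Our second tool uses the scoring function itself.  A polynomial map $P :
\R^n \to \R^d$ has an {\em invariant direction}\/ $v \neq 0$ if the
directional derivative $\partial_v P$ vanishes identically.  Its number
of {\em essential variables}\/ is
\[
e(P) = n - \dim \{ v \in \R^n : \partial_v P \equiv 0 \}.
\]
This is the least number of linear forms in terms of which $P$ can be
written.

\begin{theorem}  \label{th:rigidity}
Suppose that\/ $\myT(F_\theta) = P(\theta)$ on a mixture family of
dimension\/ $n$, where\/ $P$ is a polynomial map.
\begin{enumerate}
\item[\rm (a)]
Let\/ $e(P) = n$, and let\/ $\Gamma$ be any elicitable report that
determines\/ $\myT$, regular or not.  Then the points\/ $\theta$ whose
level set under\/ $\Gamma$ is\/ $\{\theta\}$ are dense in\/ $U$.
\item[\rm (b)]
Whatever the value of\/ $e(P)$, the order of\/ $\myT$ is at least\/
$e(P)$.
\end{enumerate}
\end{theorem}

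The level sets of $P$ may well be filled by lines, as they are for
$P(\theta) = \theta_3 - \theta_1 \theta_2$.  The theorem says that such
lines cannot serve as the level sets of an elicitable report.  The
hypothesis that $P$ is a polynomial cannot be dropped, because a ratio
of two expectations is elicitable.

\section{Examples}  \label{sec:examples}

In this section the predictand is real-valued, except in Theorem
\ref{th:polynomial}, where $\myO$ is arbitrary.

\subsection{L-functionals}

Let $\mu \neq 0$ be an $\R^d$-valued Borel measure on $(0,1)$ with
finite total variation $|\mu|$.  The corresponding {\em L-functional}\/
is
\begin{equation}  \label{eq:L}
\myT_\mu(F) = \int_{(0,1)} q_u(F) \, \mu(\dd u).
\end{equation}
A level $\alpha \in (0,1)$ is a {\em knot}\/ of $\mu$ unless $\mu$ is a
constant vector times Lebesgue measure on some neighborhood of $\alpha$.
If there are finitely many knots $\alpha_1 < \cdots < \alpha_s$, then
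\begin{equation}  \label{eq:mu}
\mu = \sum_{j=1}^s a_j \delta_{\alpha_j} + w(u) \, \dd u,
\qquad
w(u) = b_0 + \sum_{j=1}^s b_j \one(u > \alpha_j),
\end{equation}
with vectors $a_j, b_j \in \R^d$, where $(a_j,b_j) \neq (0,0)$ for $j
\geq 1$.  The {\em rank}\/ $r$ is the dimension of the span of $b_0,
\ldots, b_s$.  For a real-valued functional, $r$ is zero if $w$ vanishes
and one otherwise.

We call the convex class $\cF$ {\em rich}\/ if the integral (\ref{eq:L})
converges absolutely on it and the following approximation property
holds.  There are a nondegenerate compact interval and a
$|\mu|$-integrable function $D$ such that every distribution on the
interval is a weak limit of members of $\cF$ with $|q_u| \leq D(u)$ for
all $u$.

The finitely supported measures on an interval form a rich class.  So do
the absolutely continuous distributions with compact support in it.
These are the two cases in Gneiting's theorem.  The finite mixtures of
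normal distributions form a rich class whenever (\ref{eq:L}) converges
absolutely on them.

\begin{theorem}  \label{th:L}
Let\/ $\cF$ be a rich class.
\begin{enumerate}
\item[\rm (a)]
If\/ $\mu$ has infinitely many knots, the order of\/ $\myT_\mu$ is
infinite.
\item[\rm (b)]
If\/ $\mu$ has\/ $s$ knots and rank\/ $r$, the order of\/ $\myT_\mu$ is
at least\/ $s+r$.
\item[\rm (c)]
If, in addition, the members of\/ $\cF$ have finite means and unique
quantiles at the knots, the order equals\/ $s+r$.  It is attained by the
report
\begin{equation}  \label{eq:report}
\Gamma(F) = \Big( q_{\alpha_1}(F), \ldots, q_{\alpha_s}(F),
\int_0^1 q_u(F) \, w(u) \, \dd u \Big),
\end{equation}
whose last entry lies in the span of\/ $b_0, \ldots, b_s$.
\end{enumerate}
\end{theorem}

The scoring function for part (c) adapts the construction of Fissler and
Ziegel (2016, 2021); our contribution lies in parts (a) and (b).  The
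report (\ref{eq:report}) is continuous on mixture families, and it is
identifiable when the distributions are continuous.  In that case the
formula is also valid if only continuous, or only identifiable, reports
are admitted.  Table \ref{tab:L} lists special cases.  Since CVaR is
continuous on mixture families, the lower bound of two contains
Gneiting's theorem.

\begin{table}[t]
\caption{Orders of L-functionals under the conditions of Theorem
\ref{th:L}(c), for levels in $(0,1)$.  \label{tab:L}}
\small
\begin{center}
\begin{tabular}{lccc}
\hline
\hline
Functional & Knots & Rank & Order \\
\hline
Mean & 0 & 1 & 1 \\
Quantile & 1 & 0 & 1 \\
Interquartile range & 2 & 0 & 2 \\
CVaR & 1 & 1 & 2 \\
RVaR, trimmed mean, Winsorized mean & 2 & 1 & 3 \\
The pair $(\mathrm{RVaR}_{\alpha,\beta}, \mathrm{CVaR}_\beta)$ & 2 & 2 & 4 \\
Combination of $s$ distinct CVaRs with nonzero signed weights & $s$ & 1 & $s+1$ \\
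Gini mean difference, L-skewness numerator & $\infty$ & -- & $\infty$ \\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{A converse to Osband's theorem}

For distributions with unique quantiles, the next result extends the
characterizations of Wang and Wei (2020) to every dimension.  No
component is assumed to be a quantile.

\begin{theorem}  \label{th:converse}
Let\/ $\cF$ be a rich class whose members have finite means and unique
quantiles at all levels in\/ $(0,1)$.  For an\/ $\R^d$-valued
L-functional these statements are equivalent.
\begin{enumerate}
\item[\rm (a)]
$\myT_\mu$ is elicitable.
\item[\rm (b)]
$\myT_\mu$ has convex level sets.
\item[\rm (c)]
For every knot\/ $\alpha$, the point measure\/ $\delta_\alpha$ is a
linear combination of the components of\/ $\mu$.
\end{enumerate}
\end{theorem}

\subsection{Polynomials in expectations}

A polynomial in expectations can always be handled by eliciting its
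essential variables.  It turns out that nothing more economical exists.

\begin{theorem}  \label{th:polynomial}
Let\/ $f : \myO \to \R^N$ be integrable under every\/ $F \in \cF$, and
suppose that the set\/ $\{ \E_F f(Y) : F \in \cF \}$ has an interior
point.  For every polynomial map\/ $P : \R^N \to \R^d$, the functional\/
$\myT(F) = P(\E_F f(Y))$ has order\/ $e(P)$.
\end{theorem}

\begin{theorem}  \label{th:moments}
Let\/ $n \geq 2$.  Suppose that the members of\/ $\cF$ have positive
variance and a finite\/ $n$th moment, and that the vectors of their
first\/ $n$ moments fill a set with an interior point.  Then the\/ $n$th
central moment and the\/ $n$th cumulant have order\/ $n$.  If\/ $n \geq
3$, so does the\/ $n$th standardized moment.
\end{theorem}

For central and standardized moments, this extends the theorems of Jia
(2026) to all regular reports.  A vector of continuous elicitable
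functionals is continuous and elicitable.  Hence, on any outcome space
of five or more real numbers, kurtosis is not a function of three such
functionals.  This confirms the value four that Lambert et al.~(2008)
conjectured.

\subsection{Mean absolute deviation}

Theorem \ref{th:rigidity} also applies to functionals that are
polynomial only on well chosen mixture families.

\begin{theorem}  \label{th:MAD}
Suppose that the members of\/ $\cF$ have finite means, and that\/ $\cF$
contains the distributions on\/ $[0,1]$ with a smooth, strictly positive
density.  Then\/ $\E_F |Y - \E_F Y|$ has infinite order, and so does the
mean--semideviation risk measure\/ $\E_F Y + c \, \E_F (Y - \E_F Y)_+$
for every\/ $c \neq 0$.
\end{theorem}

The function $\myV(x,y) = (y - x_1, \, |y - x_1| - x_2)$ identifies the
mean together with the mean absolute deviation.  The gap between
identification and elicitation, which Jia (2026) showed to be unbounded,
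can therefore be infinite.  For $0 < c \leq 1$ the mean--semideviation
measure is coherent.

\section{Multivariate predictands}  \label{sec:multivariate}

Theorem \ref{th:polynomial} holds on any observation domain.  For
instance, a covariance has order three.  More generally, consider the
parameter
\begin{equation}  \label{eq:U}
\myT(F) = \E_F \, \kappa(Y_1, \ldots, Y_m)
\end{equation}
of a U-statistic (Hoeffding 1948), where $\kappa : \myO^m \to \R$ is
symmetric and $Y_1, \ldots, Y_m$ are independent with distribution $F$.
The {\em sections}\/ of $\kappa$ are the functions $\kappa(\cdot, y_2,
\ldots, y_m)$ on $\myO$.

\begin{theorem}  \label{th:kernel}
Suppose that\/ $\cF$ contains the point measures, and that\/ $\kappa$
and its sections are integrable under the members of\/ $\cF$.  The order
of the functional\/ {\rm (\ref{eq:U})} is the dimension, finite or
infinite, of the span of the sections modulo constant functions.
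\end{theorem}

Next let $(X,Y)$ be a pair of losses and fix $\alpha, \beta \in (0,1)$.
Condition on the event that $X$ exceeds its $\alpha$-quantile.  The
conditional $\beta$-quantile of $Y$ is known as CoVaR, and the
conditional mean of $Y$ as the marginal expected shortfall.  Fissler and
Hoga (2024) showed that each becomes identifiable, but not elicitable,
when the quantile of $X$ is added to the report.  Other auxiliary
forecasts do not help either.

\begin{theorem}  \label{th:CoVaR}
CoVaR and the marginal expected shortfall have infinite order relative
to any convex class on which they are defined and which contains the
distributions on\/ $[0,1]^2$ with a smooth, strictly positive density.
\end{theorem}

\section{Discussion}  \label{sec:discussion}

The order tells the organizer of a forecast comparison how many numbers
to request.  For an L-functional, each knot costs one quantile forecast.
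For a polynomial in expectations, each essential variable costs one
expectation.  When the order is infinite, one has to turn to other
devices, such as probabilistic forecasts, the lexicographic scores of
Fissler and Hoga (2024), or scores that use several observations
(Casalaina-Martin et al.~2017).

Our results stop short of a characterization of all elicitable
vector-valued functionals.  Theorem \ref{th:converse} provides one for
L-functionals, while Theorem \ref{th:MAD} shows that convex level sets,
continuity and identifiability together do not suffice in general.  We
have also confined ourselves to single-valued reports.  For this reason,
Theorem \ref{th:L} gives only a lower bound when the quantiles at the
knots are not unique.  Finally, we do not know whether Theorem
\ref{th:rigidity} extends to all functions that are real analytic on
$\R^n$.

\appendix

\section*{Appendix A: Proofs}
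\setcounter{section}{1}
\setcounter{theorem}{0}

We begin with a known observation (Frongillo and Kash 2021, Lemma 8; Jia
2026).

\begin{lemma}  \label{le:Bayes}
Let\/ $\myS$ be strictly consistent for\/ $\Gamma$.  On a mixture
family, the function\/ $G(\theta) = - \min_x \bar{\myS}(x,F_\theta)$ is
finite and convex, and\/ $\Gamma(\theta) = \Gamma(\theta')$ if and only
if\/ $G$ is affine on\/ $[\theta,\theta']$.  The level sets of\/
$\Gamma$ are convex, and the relation\/ $\Gamma(\theta) =
\Gamma(\theta')$ is closed in\/ $U \times U$.
\end{lemma}

\noindent
{\em Proof.}  The function $G$ is the maximum of the affine functions
$\theta \mapsto -\bar{\myS}(x,F_\theta)$.  By strict consistency, the
one with index $x$ touches $G$ exactly on the level set $\{ \Gamma = x
\}$.  This set is therefore convex, and $G$ is affine on it.
Conversely, if $G$ is affine on a segment, the minorant that touches at
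the midpoint touches on the whole segment.  The relation is closed
because $G$ is continuous.  \done

\bigskip
\noindent
{\em Proof of Theorem \ref{th:lsc}.}  Let $\Delta \subset U$ be a closed
simplex and let $C \subseteq \myA$ be compact.  On $\Delta$, the
expected score is a combination of the expected scores at the vertices,
with continuous nonnegative weights.  By Fatou's lemma it is lower
semicontinuous in $(x,\theta)$.  If $\theta_j \to \theta$ in $\Delta$
and $\Gamma(\theta_j) \to x$ in $C$, then
\[
\bar{\myS}(x,F_\theta)
\leq \liminf_j \bar{\myS}(\Gamma(\theta_j),F_{\theta_j})
\leq \lim_j \bar{\myS}(\Gamma(\theta),F_{\theta_j})
= \bar{\myS}(\Gamma(\theta),F_\theta),
\]
so that $x = \Gamma(\theta)$.  Thus the part of the graph of $\Gamma$ in
$\Delta \times C$ is compact.  Its projection onto $\Delta$ is a compact
set on which $\Gamma$ is continuous, and countably many such sets cover
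$U$.  \done

\bigskip
\noindent
{\em Proof of Theorem \ref{th:segments}.}  Under (R2), the level set
through any point is the intersection of $U$ with an affine space of
dimension at least $n-k \geq 1$.  This gives (b), and it gives (a) when
applied to the center of the cube.  In the remaining cases (R1) holds,
the level sets are convex, and the relation $\Gamma(\theta) =
\Gamma(\theta')$ is closed.

For (a), let $\cQ$ be the quotient of the cube by this relation.  It is
a compact metrizable space.  By (R1), it is a countable union of compact
sets on which $\Gamma$ induces a continuous injection into $\R^k$.  Each
of these sets has covering dimension at most $k$.  By the countable sum
theorem for closed sets (Engelking 1978), so does $\cQ$.

Suppose that no level set meets two opposite faces of the cube.  Then
opposite faces have disjoint closed images in $\cQ$.  Hence $\cQ$ has a
finite open cover in which no member meets both images of such a pair
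and no point lies in more than $k+1 \leq n$ members.  Its preimage
contradicts Lebesgue's covering theorem, by which some point must lie in
$n+1$ members of any finite open cover of the $n$-cube whose members do
not meet opposite faces.  So some level set meets two opposite faces,
and by convexity it contains the required segment.

For (b), Baire's theorem and (R1) give an open ball on which $\Gamma$ is
continuous.  Apply the Borsuk--Ulam theorem to a small sphere around any
point $\theta$ of this ball.  As $k \leq n-1$, there is a $v \neq 0$
with $\Gamma(\theta+v) = \Gamma(\theta-v)$.  By convexity, $\Gamma$ is
constant on $[\theta-v,\theta+v]$.  \done

\bigskip
\noindent
{\em Proof of Theorem \ref{th:rigidity}.}  Part (a) follows from Lemma
\ref{le:Bayes} and Theorem \ref{th:convex} in Appendix B.  For part (b),
restrict the family to an affine slice parallel to a complement of $\{ v
: \partial_v P \equiv 0 \}$.  The slice has dimension $e(P)$, and $P$
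has no invariant direction on it.  For a regular, elicitable report of
dimension $k < e(P)$ that determines $\myT$, part (a) would contradict
Theorem \ref{th:segments}(b).  \done

\bigskip
\noindent
{\em Proof of Theorem \ref{th:L}.}  After an affine change of the
outcome, the interval in the definition of richness is $[0,1]$.  Let $n$
be arbitrary in case (a), and let $n = s+r$ in case (b).  We first
construct an $n$-dimensional mixture family of smooth, strictly positive
densities on $[0,1]$ such that $\myT_\mu$ is not constant on any
nondegenerate segment.  Then we approximate this family within $\cF$.
All functions $H$ and $H_i$ below are smooth with compact support in
$(0,1)$, and $U$ is a small ball around the origin.

\smallskip
{\em Infinitely many knots.}  Some component of $\mu$ has infinitely
many knots, so we may assume that $d = 1$.  Every open interval $J$ that
contains a knot supports an $H$ with $\int (H^2)' \, \dd \mu \neq 0$.
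Otherwise, polarization would give $\int (H_1 H_2)' \, \dd \mu = 0$ for
all $H_1, H_2$ supported in $J$.  Taking $H_2 = 1$ on the support of
$H_1$ would show that $\mu$ has distributional derivative zero on $J$,
so that it is a multiple of Lebesgue measure there.

Using $2n$ disjoint intervals, we find $H_1, \ldots, H_n$ with disjoint
supports for which the integrals $\int (H_i^2)' \, \dd \mu$ are nonzero
and share a sign.  Put $F_\theta(y) = y - \sum_i \theta_i H_i(y)$.  The
quantile $q_u(F_\theta)$ is smooth in $(u,\theta)$ on $[0,1] \times U$.
Along $\theta = tv$ it solves $q - t H(q) = u$ with $H = \sum_i v_i
H_i$, and its second derivative at $t = 0$ is $(H^2)'(u) = \sum_i v_i^2
(H_i^2)'(u)$.  Thus $\myT_\mu(F_\theta)$ has a definite Hessian at the
origin, and it is strictly convex or strictly concave on a small ball.

\smallskip
{\em Finitely many knots.}  Let $\chi$ be a smooth cutoff function that
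equals one near zero.  For small $\delta > 0$,
\[
Q(u) = u + \sum_{j=1}^s \chi \Big( \frac{u-\alpha_j}{\delta} \Big)
(u-\alpha_j)^{2j}
\]
has derivative $1 + O(\delta)$ and is the quantile function of a
distribution $F_0$ on $[0,1]$.  For $j \leq s$, let $H_j$ equal one near
$\alpha_j$ and zero near the other knots.  Choose $H_{s+1}, \ldots,
H_{s+r}$ to vanish near all knots and to make the $r$ vectors $\int w
H_{s+i} \, \dd u$ linearly independent.  This is possible because the
values of $w$ span a space of dimension $r$.  Put $F_\theta = F_0 -
\sum_i \theta_i H_i$.  Then
\[
q_{\alpha_j}(F_\theta) = Q(\alpha_j + \theta_j)
= \alpha_j + \theta_j + \theta_j^{2j}.
\]
With $W(t) = \int_t^1 w(u) \, \dd u$ we have $\int_0^1 q_u(F_\theta)
w(u) \, \dd u = \int_0^1 W(F_\theta(y)) \, \dd y$.  The derivative of
this quantity in $\theta_i$ is
\[
\int_0^1 w(F_\theta(y)) H_i(y) \, \dd y
= \int_0^1 w H_i \, \dd y
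- \sum_{j=1}^s b_j \int_{\alpha_j}^{q_{\alpha_j}(F_\theta)} H_i \, \dd y.
\]
Consequently,
\[
\myT_\mu(F_\theta) = \myT_\mu(F_0)
+ \sum_{i=1}^{s+r} \theta_i \int_0^1 w H_i \, \dd y
+ \sum_{j=1}^s \Big[ a_j (\theta_j + \theta_j^{2j})
- b_j \Big( \frac{\theta_j^2}{2} + \frac{\theta_j^{2j+1}}{2j+1} \Big) \Big].
\]
The $j$th bracket has degree $2j$ or $2j+1$.  Consider a line with
direction $v \neq 0$.  If $v_j \neq 0$ for some $j \leq s$, the largest
such $j$ contributes a leading term that nothing can cancel.  Otherwise
the functional is affine on the line, with the nonzero slope $\sum_{i >
s} v_i \int w H_i \, \dd y$.  In neither case is it constant on a
segment.

\smallskip
{\em Approximation.}  Take a closed $n$-simplex in $U$ and a closed cube
of side length $\ell$ in its interior.  Approximate the distributions at
the vertices weakly by members of $\cF$ with $|q_u| \leq D(u)$.
Barycentric interpolation gives mixture families $F^{(j)}_\theta$ in
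$\cF$.  They obey the same bound, since a quantile of a mixture lies
between the smallest and the largest corresponding quantile of the
components.  If $\theta_j \to \theta$, then $F^{(j)}_{\theta_j} \to
F_\theta$ weakly.  All quantiles converge, as those of $F_\theta$ are
unique, and dominated convergence gives $\myT_\mu(F^{(j)}_{\theta_j})
\to \myT_\mu(F_\theta)$.

Suppose that a regular, elicitable report of dimension $k < n$
determines $\myT_\mu$.  By Theorem \ref{th:segments}(a), each function
$\theta \mapsto \myT_\mu(F^{(j)}_\theta)$ is constant on a segment in
the cube of length at least $\ell$.  A subsequence of these segments
converges, and $\myT_\mu(F_\theta)$ is constant on the limit.  This
contradiction proves (a) and (b).

\smallskip
{\em The upper bound.}  Identify the span of $b_0, \ldots, b_s$ with
$\R^r$.  Let $\rho_j(x,y) = (\one(x \geq y) - \alpha_j)(x-y)$, which is
nonnegative and strictly consistent for $q_{\alpha_j}$.  Its minimal
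expectation is $\int_{\alpha_j}^1 q_u \, \dd u - (1-\alpha_j) \E_F Y$.
With $c = b_0 + \sum_j (1-\alpha_j) b_j$, the last entry of
(\ref{eq:report}) is therefore
\[
z(F) = c \, \E_F Y + \sum_{j=1}^s b_j \, \E_F \rho_j(q_{\alpha_j}(F),Y).
\]
Let $\phi(z) = (1+|z|^2)^{1/2}$, let $M$ exceed every $|b_j|$, and put
\[
\myS(x,z,y) = \sum_{j=1}^s (M - \nabla \phi(z) \cdot b_j) \, \rho_j(x_j,y)
+ \phi(cy) - \phi(z) - \nabla \phi(z) \cdot (cy - z).
\]
As $|\nabla \phi| < 1$, the weights are positive, and $\myS$ is
nonnegative and continuous.  For fixed $z$, the expected score is
uniquely minimized by $x_j = q_{\alpha_j}(F)$.  Up to a term free of
$z$, the minimum is $-\phi(z) - \nabla \phi(z) \cdot (z(F) - z)$.  By
strict convexity, this is uniquely minimized at $z = z(F)$.  So
(\ref{eq:report}) is elicitable.  It is regular by Theorem \ref{th:lsc},
and it determines $\myT_\mu$ by (\ref{eq:mu}).

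The formula for $z(F)$ and the uniqueness of the quantiles show that the
report is continuous on mixture families.  For continuous distributions,
it is identified by the functions $\one(x_j \geq y) - \alpha_j$ and $z -
cy - \sum_j b_j \rho_j(x_j,y)$.  \done

\bigskip
\noindent
{\em Proof of Theorem \ref{th:converse}.}  That (a) implies (b) is
Osband's theorem.  For the rest, we may discard redundant components and
assume that the $d$ components of $\mu$ are linearly independent.  If
there are finitely many knots, let $\mathcal{M}$ be the span of the
measures $\delta_{\alpha_j}$ and the components of $w(u) \, \dd u$.  It
has dimension $s+r$ and contains the components of $\mu$.

Assume (b).  By the uniqueness of the quantiles and dominated
convergence, $\myT_\mu$ is continuous on mixture families.  So Theorem
\ref{th:segments}(a) applies to $\Gamma = \myT_\mu$, and the preceding
proof shows that there are finitely many knots and that $d \geq s+r$.
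Hence the components of $\mu$ span $\mathcal{M}$, which gives (c).

Assume (c).  Distinct point measures are linearly independent, so there
are finitely many knots.  Subtracting the atoms in (\ref{eq:mu}) shows
that the components of $\mu$ span $\mathcal{M}$.  Thus $\myT_\mu$ is an
invertible linear transformation of the elicitable report
(\ref{eq:report}), and relabeling the forecasts gives (a).  \done

\bigskip
\noindent
{\em Proof of Theorem \ref{th:polynomial}.}  Choose $N+1$ members of
$\cF$ for which the vectors $\E_F f(Y)$ are affinely independent.  Their
mixtures with positive weights form a mixture family with parameter
$\theta = \E_F f(Y)$.  Theorem \ref{th:rigidity}(b) gives the lower
bound.  Conversely, $P$ factors through a linear map $L : \R^N \to
\R^{e(P)}$.  The report $\E_F L f(Y)$ is continuous on mixture families.
It is elicited by $\phi(Lf(y)) - \phi(z) - \nabla \phi(z) \cdot (Lf(y) -
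z)$, with $\phi$ as above.  \done

\bigskip
\noindent
{\em Proof of Theorem \ref{th:moments}.}  In terms of the raw moments
$m_1, \ldots, m_n$, the central moment is
\[
c_n = (1-n)(-m_1)^n + \sum_{j=2}^n \binom{n}{j} (-m_1)^{n-j} m_j.
\]
If $\partial_v c_n \equiv 0$, the term of degree $n-1$ gives $v_1 = 0$.
The remaining terms are distinct powers of $m_1$, and so $v = 0$.

The cumulant is $n!$ times the coefficient of $t^n$ in $\log M(t)$,
where $M(t) = 1 + \sum_j m_j t^j/j!$.  Its derivative in the direction
$v$ is $n!$ times the coefficient of $t^n$ in $M(t)^{-1} \sum_j v_j
t^j/j!$.  The coefficients of $t, \ldots, t^n$ in $M(t)^{-1}$ are
arbitrary, so this vanishes identically only if $v = 0$.  Theorem
\ref{th:polynomial} applies in both cases.

For $\gamma = c_n/c_2^{n/2}$ we use the reduction of Jia (2026).  Take a
mixture family that is parametrized by the first $n$ moments.  Since
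$\partial \gamma / \partial m_n > 0$, we can shrink it so that $\gamma$
avoids $0$ and $\pm(n-1)$.  On a segment with direction $v$ on which
$\gamma$ is constant, we have the polynomial identity $c_n^2 = \gamma^2
c_2^n$.  The coefficients of degree $2n$ give $(n-1)^2 v_1^{2n} = (-1)^n
\gamma^2 v_1^{2n}$, whence $v_1 = 0$.  Now $c_2$ and $c_n$ are affine on
the segment, and as $n \geq 3$, the identity forces both to be constant.

An elicitable report has convex level sets.  If it determines $\gamma$,
it thus determines $c_n$ on this family, and if it is regular its
dimension is at least $n$.  The raw moments attain the bound.  \done

\bigskip
\noindent
{\em Proof of Theorem \ref{th:MAD}.}  A polynomial of the form
\begin{equation}  \label{eq:bilinear}
\pi_0(\theta_0) + \sum_{j=1}^n \theta_j \pi_j(\theta_0),
\end{equation}
with $\pi_1, \ldots, \pi_n$ linearly independent and $\pi_1$
nonconstant, has $n+1$ essential variables.  Indeed, if its derivative
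in the direction $v$ vanishes, the coefficient of $\theta_1$ gives $v_0
= 0$, and then independence gives $v = 0$.  Now put
\[
\Psi_\theta(y) = \frac{y^2}{2} + \theta_0 (2y^3 - 3y^2)
+ \sum_{j=1}^n \theta_j \, y^{j+1} (1-y)^2.
\]
For small $\theta$, the derivative $F_\theta = \Psi_\theta'$ is a
distribution function on $[0,1]$ with a strictly positive density.  Its
mean is $m = 1 - \Psi_\theta(1) = \frac{1}{2} + \theta_0$, and
\[
\tfrac{1}{2} \, \E |Y-m| = \E (Y-m)_+ = \E (m-Y)_+ = \Psi_\theta(m).
\]
So both functionals are of the form (\ref{eq:bilinear}).  As $n$ is
arbitrary, Theorem \ref{th:rigidity}(b) completes the proof.  \done

\bigskip
\noindent
{\em Proof of Theorem \ref{th:kernel}.}  Let $f_1, \ldots, f_e$ be
sections that are linearly independent modulo constants.  Choose a
finite set $\myO' \subseteq \myO$ on which they remain so, and which
contains all the arguments that define them.  The strictly positive
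distributions on $\myO'$ form a mixture family on which $\myT$ is a
polynomial.

Extend $\kappa$ multilinearly to signed measures on $\myO'$.  An
invariant direction is a signed measure $H$ of mass zero with
$\kappa(H,F,\ldots,F) = 0$ for all $F$ of mass one.  By homogeneity and
polarization, $\kappa(H,\delta_{y_2},\ldots,\delta_{y_m}) = 0$ for all
$y_2, \ldots, y_m \in \myO'$.  So $H$ satisfies the $e$ independent
conditions $\int f_i \, \dd H = 0$, and the order is at least $e$ by
Theorem \ref{th:rigidity}(b).

If $f_0 = 1, f_1, \ldots, f_e$ span all sections, then by symmetry
$\kappa$ is a linear combination of products $f_{i_1}(y_1) \cdots
f_{i_m}(y_m)$.  Hence the continuous, elicitable report $(\E_F f_1(Y),
\ldots, \E_F f_e(Y))$ determines $\myT$.  \done

\bigskip
\noindent
{\em Proof of Theorem \ref{th:CoVaR}.}  Let $H_1$ and $H_2$ be smooth
and nonnegative with compact support in $(0,1)$, and equal to one near
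$\alpha$ and near $\beta$, respectively.  For small $\theta$, consider
the density
\[
1 + \theta_0 H_1'(x) + H_2'(y) \sum_{j=1}^n \theta_j (j+1) x^j
\]
on $[0,1]^2$.  The $\alpha$-quantile of $X$ is $\alpha - \theta_0$.
Given that $X$ exceeds it, $Y$ has the distribution function $y + H_2(y)
R(\theta)$, where
\[
R(\theta) = \frac{1}{1-\alpha} \sum_{j=1}^n \theta_j
\big( 1 - (\alpha-\theta_0)^{j+1} \big).
\]
So CoVaR equals $\beta - R(\theta)$, and the marginal expected shortfall
equals $\frac{1}{2} - R(\theta) \int H_2 \, \dd y$.  Both are of the
form (\ref{eq:bilinear}), and Theorem \ref{th:rigidity}(b) applies for
every $n$.  \done

\section*{Appendix B: Polynomials that are constant on the faces of a
convex function}
\setcounter{section}{2}
\setcounter{theorem}{0}

Let $G$ be a finite convex function on a nonempty, open and convex set
$U \subseteq \R^n$.  Write $x \sim x'$ if $G$ is affine on $[x,x']$.
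This relation is closed.

\begin{theorem}  \label{th:convex}
Suppose that\/ $\sim$ is an equivalence relation with convex classes.
If a polynomial map\/ $P$ without invariant directions is constant on
each class, then the points that form a class by themselves are dense
in\/ $U$.
\end{theorem}

Like Jia (2026), we pass to dual coordinates and move in directions
along which the direction of a class stays fixed.  Without
identifiability, the classes need not vary continuously, and the dual
object need not be differentiable.  The following form of the method of
characteristics overcomes this.  Its proof uses the generalized gradient
graph of a difference of convex functions, an idea taken from the theory
of Monge--Amp\`ere functions (Fu 1989; Jerrard 2010; Pokorn\'y and Rataj
2013).

\begin{lemma}  \label{le:characteristics}
Let\/ $g_0$ and\/ $g_1$ be convex Lipschitz functions on\/ $\R^m$.
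There is a closed set\/ $\Lambda \subseteq \R^m \times \R^m$ with these
properties.
\begin{enumerate}
\item[\rm (a)]
If\/ $(\xi,h) \in \Lambda$, then\/ $h \in \partial g_1(\xi) - \partial
g_0(\xi)$.
\item[\rm (b)]
$\Lambda$ meets\/ $\Omega \times \R^m$ for every nonempty open set\/
$\Omega$.
\item[\rm (c)]
Let\/ $\Omega$ be open and convex, and let\/ $Q$ be a smooth function
on\/ $\R^m$ such that\/ $Q(h) = 0$ whenever\/ $(\xi,h) \in \Lambda$
and\/ $\xi \in \Omega$.  If\/ $(\xi,h) \in \Lambda$ and both\/ $\xi$
and\/ $\xi + \nabla Q(h)$ lie in\/ $\Omega$, then\/ $(\xi + \nabla Q(h),
h) \in \Lambda$.
\end{enumerate}
\end{lemma}

\noindent
{\em Proof.}  Let $\rho$ be a common Lipschitz constant, let
$g_i^\epsilon$ be the standard mollifications, and put $u_\epsilon =
g_1^\epsilon - g_0^\epsilon$.  For a compactly supported $m$-form
$\beta$ on $\R^{2m}$, let $\cL_\epsilon(\beta)$ be the integral of
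$\beta$ over the graph of $\nabla u_\epsilon$.

Put $M = I + D^2 g_0^\epsilon + D^2 g_1^\epsilon$.  Then $D^2 u_\epsilon
= M^{1/2} R M^{1/2}$ with $\|R\| \leq 1$.  All eigenvalues of $M$ are at
least one, so taking exterior powers shows that every minor of $D^2
u_\epsilon$ is bounded in absolute value by $\det M$.  This is the
Jacobian of the injective map $\xi \mapsto \xi + \nabla g_0^\epsilon +
\nabla g_1^\epsilon$.  Its integral over $\{ |\xi| \leq t \}$ is thus at
most the volume of a ball of radius $t + 2\rho$.  Hence the
$\cL_\epsilon$ are locally uniformly bounded vector-valued measures.
Along a sequence $\epsilon \to 0$ they converge weakly to a measure
$\cL$, and we let $\Lambda$ be its support.

The subdifferentials are upper semicontinuous with compact convex
values.  So for $\xi'$ near $\xi$ and small $\epsilon$, the average
$\nabla u_\epsilon(\xi')$ is close to $\partial g_1(\xi) - \partial
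g_0(\xi)$.  This gives (a).  For (b), let $\chi$ be a cutoff function
that equals one on $\{ |h| \leq 2\rho \}$, and note that $\cL(f(\xi)
\chi(h) \, \dd \xi_1 \wedge \cdots \wedge \dd \xi_m) = \int f \, \dd
\xi$.

For (c), let $\omega = \sum_i \dd \xi_i \wedge \dd h_i$.  The functional
$\cL$ vanishes on differentials of smooth, compactly supported forms, by
Stokes' theorem.  It vanishes on multiples of $\omega$, because $\omega$
is zero on the graph of a gradient.  The vector field $V = \sum_i
\partial_i Q(h) \, \partial/\partial \xi_i$ satisfies $\iota_V \omega =
\dd Q$, and its flow is $\Phi_t(\xi,h) = (\xi + t \nabla Q(h), h)$.

Let $\beta$ be a smooth $m$-form with compact support in $\Omega \times
\R^m$.  Exterior multiplication by $\omega$ is a linear isomorphism from
the $(m-1)$-covectors onto the $(m+1)$-covectors of $\R^{2m}$
(Huybrechts 2005, Proposition 1.2.30).  Therefore $\dd \beta = \omega
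\wedge \gamma$, where $\gamma$ is smooth and supported in the support of
$\beta$.  By Cartan's formula, the Lie derivative of $\beta$ along $V$
is
\[
\dd \iota_V \beta + \dd Q \wedge \gamma + \omega \wedge \iota_V \gamma
= \dd (\iota_V \beta + Q \gamma) - Q \, \dd \gamma
+ \omega \wedge \iota_V \gamma.
\]
The functional $\cL$ annihilates each term on the right.  For the middle
term this is because $\cL$ is a measure and $Q \, \dd \gamma$ vanishes
on its support.

Now take $\beta$ supported in an arbitrarily small neighborhood of
$(\xi,h)$, with $\cL(\beta) \neq 0$.  As $\Omega$ is convex, the forms
$\Phi_{-t}^* \beta$ are supported in $\Omega \times \R^m$ for $0 \leq t
\leq 1$.  So $\cL(\Phi_{-t}^* \beta)$ has derivative zero in $t$, and
$\cL(\Phi_{-1}^* \beta) \neq 0$.  It follows that $\Phi_1(\xi,h) \in
\Lambda$.  \done

\bigskip
We also use the following facts about semialgebraic sets (Bochnak, Coste
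and Roy 1998; van den Dries 1998).  They are closed under first-order
definitions.  Each is a finite disjoint union of smooth semialgebraic
submanifolds, and each nonempty one has larger dimension than its
frontier, that is, its closure minus itself.  Semialgebraic maps do not
raise dimension.  The points over which such a map has a fiber of
dimension $j$ form a semialgebraic set, and if this set is nonempty, the
dimension of its preimage is larger by $j$.  Finally, a semialgebraic
surjection onto a manifold has a semialgebraic section, which is
continuously differentiable on a dense open set.

\bigskip
\noindent
{\em Proof of Theorem \ref{th:convex}.}  The hypotheses pass to open
convex subsets of $U$, and the classes are convex.  It therefore
suffices to find one class that is a single point.  We use induction on
$n$.  For $n = 1$, a nonconstant polynomial is not constant on any
interval.  Let $n = m+1 \geq 2$, and suppose that no class is a single
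point.

\smallskip
{\em Step 1: Segments through all points of a ball.}  Fix a closed ball
in $U$.  Consider the countably many small closed balls $K$ that have
rational center and radius and do not contain the origin.  For each $K$,
the points $x$ of the fixed ball with $x \sim x + 2v$ for some $v \in K$
form a closed set.  These sets cover the fixed ball.  By Baire's
theorem, one of them contains an open ball $U'$.

Since the classes are convex, we may replace $K$ by $tK$ for small $t >
0$.  Then there is an open ball $U'' \subseteq U'$ with $U'' - K
\subseteq U'$.  For $x \in U''$, the correspondence
\[
v \longmapsto \{ v' \in K : x - v \sim x - v + 2v' \}
\]
on $K$ has nonempty convex values and a closed graph.  Kakutani's
theorem gives a fixed point.  Thus for every $x \in U''$ there is a $v
\in K$ with $x - v \sim x + v$.

\smallskip
{\em Step 2: A transversal hyperplane.}  Parametrize the hyperplanes $\{
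x : e \cdot x = c \}$ by $(e,c) \in \mathbb{S}^{n-1} \times \R$.  Those
that meet $U''$ and satisfy $e \cdot v > 0$ on $K$ form a nonempty open
set.  If the restriction of $P$ to a hyperplane has an invariant unit
direction $v$, then $\partial_v P$ vanishes on the hyperplane.  For each
$v$ this happens for only finitely many hyperplanes, since $\partial_v P
\not\equiv 0$.  The exceptional parameters thus form a semialgebraic set
of dimension at most $n-1$.

Choose a hyperplane in the open set that is not exceptional.  By
induction, it contains a point of $U''$ that is equivalent to no other
point of the hyperplane.  Use affine coordinates $(p,\lambda) \in \R^m
\times \R$ in which this point is the origin and the hyperplane is $\{
\lambda = 0 \}$.  Let $B = \{ |p| \leq \rho \}$ be so small that $B
\times \{0\} \subset U''$.  Take the unit of $\lambda$ sufficiently
small.  Then $B \times \{1\} \subset U$, and Step 1 gives, for every $p
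\in B$, a vector $h$ with
\begin{equation}  \label{eq:chord}
|h| \leq \rho/2 \qquad \mbox{and} \qquad (p-h,-1) \sim (p+h,1).
\end{equation}

\smallskip
{\em Step 3: Dual coordinates.}  For $i = 0, 1$ put
\[
g_i(\xi) = \max_{p \in B} \, \{ \xi \cdot p - G(p,i) \}.
\]
These functions are convex and Lipschitz, and they tend to infinity with
$|\xi|$.  The subdifferential $\partial g_i(\xi)$ is the set of
maximizers.  If $\xi$ minimizes $g_0$, then $0 \in \partial g_0(\xi)$.
As $G(\cdot,0)$ is affine on this convex set, Step 2 gives $\partial
g_0(\xi) = \{0\}$.  By upper semicontinuity and compactness, there is a
$c_0 > \min g_0$ such that $\partial g_0(\xi) \subseteq \{ |p| < \rho/2
\}$ on the bounded, open and convex set $\Omega = \{ g_0 < c_0 \}$.

Let $Z$ be the algebraic set of the pairs $(p,h)$ for which $P(p +
\lambda h, \lambda)$ does not depend on $\lambda \in \R$.  We claim that
\begin{equation}  \label{eq:Z}
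\partial g_0(\xi) \times (\partial g_1(\xi) - \partial g_0(\xi))
\subseteq Z \qquad \mbox{for all } \xi \in \Omega.
\end{equation}
To see this, fix $p \in \partial g_0(\xi)$.  It is an interior point of
$B$, so $\xi$ is a subgradient of $G(\cdot,0)$ at $p$.  It extends to a
subgradient $(\xi,\eta)$ of $G$ at $(p,0)$ (Rockafellar 1970, Theorem
23.9).  Let $C$ be the convex set on which the corresponding affine
minorant touches $G$.

The set $C$ contains the midpoint $(p,0)$ of the segment in
(\ref{eq:chord}), and hence the whole segment.  So $C$ meets both $B
\times \{0\}$ and $B \times \{1\}$, and it meets them precisely in
$\partial g_0(\xi) \times \{0\}$ and $\partial g_1(\xi) \times \{1\}$.
Now $C$ lies within one class.  The polynomial $P$ is thus constant on
$C$, and hence on the affine hull of $C$.  This hull contains all the
lines in (\ref{eq:Z}), which proves the claim.

\smallskip
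{\em Step 4: A smooth family of lines.}  Take $\Lambda$ from Lemma
\ref{le:characteristics}, and let $\Lambda_\Omega$ be the nonempty set
of all $h$ with $(\xi,h) \in \Lambda$ for some $\xi \in \Omega$.  Among
the semialgebraic sets that contain $\Lambda_\Omega$, choose a set $X$
of least dimension $\nu$.  It has a relatively open semialgebraic subset
$X^\circ$ that is a smooth $\nu$-dimensional manifold, with $\dim (X
\setminus X^\circ) < \nu$; the empty set has dimension $-1$ here.  For
$h \in X^\circ$, let $N_h$ be the normal space and let $\pi_h$ be the
orthogonal projection onto it.

Suppose that $(\xi,h) \in \Lambda$ with $\xi \in \Omega$ and $h \in
X^\circ$.  Every vector in $N_h$ is the gradient at $h$ of a smooth
function that vanishes on $X$.  Parts (c) and (a) of the lemma give
\[
h \in \partial g_1(\xi') - \partial g_0(\xi')
\qquad \mbox{for all } \xi' \in (\xi + N_h) \cap \Omega.
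\]
We have $g_0(\xi) < c_0$, while $g_0 = c_0$ on the boundary of $\Omega$.
So for all small $b \in N_h$, the function $g_0(\xi') - b \cdot \xi'$
attains its minimum over $(\xi + N_h) \cap \overline{\Omega}$ at a point
$\xi' \in \Omega$.  At this point some $p \in \partial g_0(\xi')$
satisfies $\pi_h p = b$, and $(p,h) \in Z$ by (\ref{eq:Z}).

Consider the normal bundle $\cN = \{ (h,b) : h \in X^\circ, \, b \in N_h
\}$, which has dimension $m$, and its semialgebraic subset
\[
\cN' = \{ (h,b) \in \cN : \pi_h p = b \mbox{ for some $p$ with }
(p,h) \in Z \}.
\]
We have shown that the fiber of $\cN'$ has the full dimension $m - \nu$
over every point of $\Lambda_\Omega \cap X^\circ$.  The points of
$X^\circ$ with this property form a semialgebraic set.  Together with $X
\setminus X^\circ$ it covers $\Lambda_\Omega$, so it has dimension $\nu$
by minimality.  Thus $\cN'$ has dimension $m$, and it contains a
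nonempty open subset of $\cN$.  On a smaller open subset, $p$ can be
chosen as a continuously differentiable function of $(h,b)$.

In a local trivialization of $\cN$, with coordinates $(\sigma,\tau) \in
\R^\nu \times \R^{m-\nu}$, we obtain continuously differentiable maps
$h(\sigma)$ and $p(\sigma,\tau)$ with $(p,h) \in Z$.  The columns of
$\partial_\sigma h$ span the tangent space of $X^\circ$, and the
projections of the columns of $\partial_\tau p$ span $N_h$.  Therefore
the $m \times m$ matrix $[\, \partial_\sigma h, \; \partial_\tau p \,]$
is invertible.

\smallskip
{\em Step 5: Passing to infinity along the lines.}  Let $R$ be any real
polynomial that is constant on each line of this family, so that
\[
R(p(\sigma,\tau) + \lambda h(\sigma), \lambda) = f(\sigma,\tau)
\qquad \mbox{for all } \lambda \in \R.
\]
Differentiation in $\sigma$ and $\tau$ gives, for $\lambda \neq 0$,
\[
\nabla_p R(p + \lambda h, \lambda) \,
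\big[ \, \partial_\sigma h + \lambda^{-1} \partial_\sigma p, \;
\partial_\tau p \, \big]
= \big[ \, \lambda^{-1} \partial_\sigma f, \; \partial_\tau f \, \big],
\]
with the gradient written as a row.  As $\lambda \to \infty$, the matrix
on the left converges to an invertible matrix, and the right-hand side
stays bounded.  So $\nabla_p R(p + \lambda h, \lambda)$ stays bounded.
Being a polynomial in $\lambda$, it is constant.  The remaining partial
derivative $\partial_\lambda R$ equals $-\nabla_p R \cdot h$ on the
line, so it is constant there too.

Thus the polynomials that are constant on each line of the family are
closed under differentiation.  They include the components of $P$.  On
any one of these lines, all derivatives of $P$ of all orders are
therefore constant.  By Taylor's formula, $(h,1)$ is an invariant
direction of $P$, contrary to the hypothesis.  \done

\section*{References}

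\begin{list}{}{\itemsep 1mm \parsep 0mm \itemindent -7mm \leftmargin 7mm}

\item Bochnak, J., Coste, M., and Roy, M.-F.~(1998), {\em Real Algebraic
Geometry}, Springer, Berlin.

\item Casalaina-Martin, S., Frongillo, R., Morgan, T., and Waggoner,
B.~(2017), ``Multi-Observation Elicitation,'' {\em Proceedings of
Machine Learning Research}, 65, 449--464.

\item Engelking, R.~(1978), {\em Dimension Theory}, North-Holland,
Amsterdam.

\item Fissler, T., and Hoga, Y.~(2024), ``Backtesting Systemic Risk
Forecasts Using Multi-Objective Elicitability,'' {\em Journal of
Business and Economic Statistics}, 42, 485--498.

\item Fissler, T., and Ziegel, J.~F.~(2016), ``Higher Order
Elicitability and Osband's Principle,'' {\em Annals of Statistics}, 44,
1680--1707.

\item Fissler, T., and Ziegel, J.~F.~(2021), ``On the Elicitability of
Range Value at Risk,'' {\em Statistics \& Risk Modeling}, 38, 25--46;
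arXiv:1902.04489.

\item Frongillo, R., and Kash, I.~A.~(2021), ``Elicitation Complexity of
Statistical Properties,'' {\em Biometrika}, 108, 857--879.

\item Frongillo, R., Kash, I.~A., and Becker, S.~(2016), ``Open Problem:
Property Elicitation and Elicitation Complexity,'' {\em Proceedings of
Machine Learning Research}, 49, 1655--1658.

\item Fu, J.~H.~G.~(1989), ``Monge--Amp\`ere Functions I,'' {\em Indiana
University Mathematics Journal}, 38, 745--771.

\item Gneiting, T.~(2011), ``Making and Evaluating Point Forecasts,''
{\em Journal of the American Statistical Association}, 106, 746--762;
arXiv:0912.0902.

\item Hoeffding, W.~(1948), ``A Class of Statistics With Asymptotically
Normal Distribution,'' {\em Annals of Mathematical Statistics}, 19,
293--325.

\item Huybrechts, D.~(2005), {\em Complex Geometry: An Introduction},
Springer, Berlin.

\item Jerrard, R.~L.~(2010), ``Some Rigidity Results Related to
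Monge--Amp\`ere Functions,'' {\em Canadian Journal of Mathematics}, 62,
320--354.

\item Jia, J.~(2026), ``An Unbounded Gap Between Identification and
Identifiable Elicitation: Central Moments,'' arXiv:2610.24009.

\item Kou, S., and Peng, X.~(2016), ``On the Measurement of Economic
Tail Risk,'' {\em Operations Research}, 64, 1056--1072.

\item Lambert, N.~S., Pennock, D.~M., and Shoham, Y.~(2008), ``Eliciting
Properties of Probability Distributions,'' in {\em Proceedings of the
9th ACM Conference on Electronic Commerce}, pp.~129--138.

\item Osband, K.~H.~(1985), ``Providing Incentives for Better Cost
Forecasting,'' Ph.D.~Thesis, University of California, Berkeley.

\item Pokorn\'y, D., and Rataj, J.~(2013), ``Normal Cycles and Curvature
Measures of Sets With d.c.~Boundary,'' {\em Advances in Mathematics},
248, 963--985.

\item Rockafellar, R.~T.~(1970), {\em Convex Analysis}, Princeton
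University Press.

\item Steinwart, I., Pasin, C., Williamson, R., and Zhang, S.~(2014),
``Elicitation and Identification of Properties,'' {\em Proceedings of
Machine Learning Research}, 35, 482--526.

\item van den Dries, L.~(1998), {\em Tame Topology and O-Minimal
Structures}, Cambridge University Press.

\item Wang, R., and Wei, Y.~(2020), ``Risk Functionals With Convex Level
Sets,'' {\em Mathematical Finance}, 30, 1337--1367.

\item Wang, R., and Ziegel, J.~F.~(2015), ``Elicitable Distortion Risk
Measures: A Concise Proof,'' {\em Statistics \& Probability Letters},
100, 172--175.

\item Ziegel, J.~F.~(2016), ``Coherence and Elicitability,'' {\em
Mathematical Finance}, 26, 901--918.

\end{list}

\end{document}
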